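# Exact ordinal degrees of minimality in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosendal proved that a Banach space with a basis and no minimal subspace has a block subspace that is $\alpha$-minimal and $\omega\alpha$-tight for some $\alpha<\omega_1$. He asked whether unboundedly many $\alpha$ occur. We show that the subspace can be taken $\alpha$-minimal and $\alpha$-tight, and that $\alpha$ must then be a power of $\omega$. We also show that every countable power $\alpha\ge\omega^\omega$ of $\omega$ occurs, for a reflexive space with an unconditional basis. This solves Rosendal's problem.

## 1. Introduction

All spaces are real. For a basic sequence $(y_n)$ and a space $Z$, let $T((y_n),Z,K)$ be the tree of finite sequences in $Z$ that are $K$-equivalent to the initial segment of $(y_n)$ of the same length. Let $\rho$ be its rank function, with value $0$ at terminal nodes and $\infty$ on infinite branches. Bourgain's embeddability index [B] is
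$$\operatorname{Emb}((y_n),Z)=\sup_K\big(\rho_{T((y_n),Z,K)}(\emptyset)+1\big).$$
Following Rosendal [R], a space with a basis $(e_n)$ is

* *$\alpha$-minimal* if $\operatorname{Emb}((y_n),Z)\ge\alpha$ for every block sequence $(y_n)$ and every closed infinite-dimensional subspace $Z$;
* *$\alpha$-tight* if for every block sequence $(y_n)$ there are intervals $I_0<I_1<\cdots$ such that $\operatorname{Emb}((y_n),[e_n:n\notin\bigcup_{k\in A}I_k])\le\alpha$ for every infinite $A$.

Call the space **$\alpha$-exact** if it is both.

### Previous results

Ferenczi and Rosendal [FR1] proved that every infinite-dimensional Banach space has a minimal or a tight subspace. Rosendal [R, Theorems 3–5] proved the following for any space with a basis.

1. If it has no minimal subspace, it has an $\alpha$-tight block subspace for some $\alpha<\omega_1$.
2. For each $\alpha<\omega_1$, it has a block subspace that is $\omega\alpha$-tight or $(\alpha+1)$-minimal.
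3. If it has no minimal subspace, it has a block subspace that is $\alpha$-minimal and $\omega\alpha$-tight for some $\alpha<\omega_1$.

He also deduced from [FR1] the dichotomy "$\omega$-tight or $\omega^2$-minimal". His Problem 8 asks for spaces as in (3) for unboundedly many $\alpha$.

Tsirelson's space is $\omega$-exact [FR1, R]. There are locally minimal, hence $\omega^2$-minimal, spaces without minimal subspaces [FR2, FS]. Later work treats tightness through Baire category [FG], local dichotomies [CRF] and other kinds of embeddings [CF]. I know of no earlier improvement of (2) or (3) for general $\alpha$, and of no earlier solution of Problem 8.

### New results

**Theorem A.** Let $\mathcal W$ be a Banach space with a basis.

1. For every $1\le\gamma<\omega_1$, $\mathcal W$ has a block subspace that is $\omega^\gamma$-tight or $\omega^{\gamma+1}$-minimal.
2. If $\mathcal W$ has no minimal subspace, it has an $\omega^\gamma$-exact block subspace for some $1\le\gamma<\omega_1$.
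3. If $\mathcal W$ is $\alpha$-exact, then $\alpha=\omega^\gamma$ for some $\gamma\ge1$.

Thus, for infinite $\alpha$, the alternative "$\omega\alpha$-tight or $(\alpha+1)$-minimal" improves to "$\alpha$-tight or $\alpha\omega$-minimal".

**Theorem B.** For every $2\le\gamma<\omega_1$ there is a reflexive space $X_\gamma$ with a $1$-unconditional basis that is $\omega^\gamma$-minimal, and in which every block subspace has an $\omega^{1+\gamma}$-tight block subspace.

Since $1+\gamma=\gamma$ for infinite $\gamma$, the two theorems give the following.

**Corollary C.** For $\omega^\omega\le\alpha<\omega_1$, an $\alpha$-exact space exists if and only if $\alpha$ is a power of $\omega$. In particular, there is no countable $\beta$ such that every infinite-dimensional Banach space has a minimal or a $\beta$-tight subspace.

For finite $n\ge2$, the theorems show that at least one of $\omega^n$ and $\omega^{n+1}$ occurs. I do not determine whether every such $\omega^n$ occurs.

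Besides (1), we use these elementary facts from [R, §1].

* Every space with a basis is $\omega$-minimal.
* $\alpha$-tightness passes to block subspaces and excludes $\beta$-minimality for $\beta>\alpha$.
* $\alpha$-minimality passes from a block subspace $Y$ to any block subspace with all but finitely many basis vectors in $Y$.
* $\operatorname{Emb}((y_n),Z)$ can be computed using only vectors from a dense subset of $Z$.

## 2. Proof of Theorem A

We use the stabilisation method of [P, FR1, R] and the Baire category approach of [FG]. The factor $\omega$ disappears because each step extends a map to an arbitrary finite-dimensional subspace, rather than to one more vector.

Let $W$ be the rational span of the basis. A *rational block subspace* is the rational span of an infinite block sequence in $W$. Unless stated otherwise, $X,Y,Z,V$ denote such subspaces, and $E,F,H$ denote finite-dimensional subspaces of $W$. Write $X_{>n}$ for the vectors of $X$ supported after $n$.

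By small perturbations, every block sequence of $\overline X$ is equivalent to one in $X$. Likewise, every closed infinite-dimensional subspace of $\overline X$ contains an isomorphic copy of some $\overline Z$ with $Z\subseteq X$. So $\alpha$-minimality and $\alpha$-tightness can be tested on rational objects.

For $K\in\mathbb N$, a *$K$-map* is a $\mathbb Q$-linear map $\varphi:E\to W$ with $K^{-1}\|x\|\le\|\varphi x\|\le K\|x\|$. There are countably many such maps.

Let $Y,Z$ be arbitrary subspaces of $W$. Recursively, a $K$-map $\varphi$ from a subspace of $Y$ into $Z$ is *$\beta$-extendable for $(Y,Z,K)$* if, for all $\beta'<\beta$ and $E\subseteq Y$, it has a $\beta'$-extendable extension to $\operatorname{dom}\varphi+E$. Write $Y\preceq^\beta_KZ$ if the map on $\{0\}$ is $\beta$-extendable. By induction, restrictions of $\beta$-extendable maps are $\beta$-extendable, and $Y\preceq_K^\beta Z$ persists when $Y$ shrinks or $Z$ grows.

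**Lemma 1.** Let $(y_n)$ be the block basis of $Y$, and let $Z$ be any subspace of $W$. Then $Y\preceq^\beta_KZ$ if and only if the root of $T((y_n),Z,K)$ has rank at least $\omega\beta$. Hence $\operatorname{Emb}((y_n),\overline Z)>\omega\beta$ if and only if $Y\preceq_K^\beta Z$ for some $K$.

*Proof.* A node has rank at least $\omega\beta$ exactly when, for all $\beta'<\beta$ and $k<\omega$, it has an extension by $k$ terms of rank at least $\omega\beta'$. Every $E\subseteq Y$ lies in the span of an initial segment of $(y_n)$. By induction on $\beta$, a node $(z_i)$ therefore has rank at least $\omega\beta$ exactly when the map $y_i\mapsto z_i$ is $\beta$-extendable. ∎

**Lemma 2.** If there is $K$ such that $Y\preceq_K^\beta Z$ for all rational block subspaces $Z\subseteq Y$, then $\overline Y$ is $\omega\beta\omega$-minimal.

*Proof.* Fix a block sequence $(y_n)$ in $Y$ and $Z\subseteq Y$. Let $T_k$ consist of the sequences in $Z$ that are concatenations of $k$ possibly empty segments, where the segments have successive supports and each is $K$-equivalent to the corresponding segment of $(y_n)$. Then $T_k\subseteq T((y_n),Z,2bkK)$, where $b$ is the basis constant.

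By Lemma 1, the root of $T_1$ has rank at least $\omega\beta$. The same holds for any tails of $(y_n)$ and $Z$. Each $s\in T_1$ can be followed in $T_{k+1}$ by the tree $T_k$ of suitable tails. Inductively, $\rho_{T_{k+1}}(s)\ge\omega\beta k+\rho_{T_1}(s)$. Hence $\operatorname{Emb}((y_n),\overline Z)\ge\omega\beta k$ for all $k$. ∎

**Proposition 3.** Let $1\le\beta_0<\omega_1$. Either some $\overline X$ is $\omega\beta_0$-tight, or there are $Y$ and $K$ such that $Y\preceq_K^{\beta_0}Z$ for all rational block subspaces $Z\subseteq Y$.

*Proof.* The following notions depend on $K$. A *position* is a pair $\pi=(\varphi,F)$, where $\varphi$ is a $K$-map with range in $F$. An *$(E,Z)$-successor* of $\pi$ is a position $(\psi,F+F')$, where $F'\subseteq Z$ and $\psi$ extends $\varphi$ to $\operatorname{dom}\varphi+E$. For $\beta\le\beta_0$, define two relations recursively.

* $\mathsf A_{Y,X}(\pi,\beta)$: for all $\beta'<\beta$, all $n$ and all $E\subseteq Y$, some $(E,X_{>n})$-successor $\pi'$ satisfies $\mathsf A_{Y,X}(\pi',\beta')$.
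* $\mathsf G_X(\pi,\beta)$: for all $\beta'<\beta$ there is $n$ such that, for all $E\subseteq X_{>n}$ and $Z\subseteq X$, some $(E,Z)$-successor $\pi'$ satisfies $\mathsf G_X(\pi',\beta')$.

By induction, $\mathsf G_X(\pi,\beta)$ implies $\mathsf G_V(\pi,\beta)$ whenever a tail of $V$ lies in $X$. Diagonalising over the countably many triples $(K,\pi,\beta)$, we find $X$ such that $\mathsf G_V=\mathsf G_X$ for all $V\subseteq X$. Call this relation $\mathsf G$. A second diagonalisation, over $(K,\pi,E,\beta)$, lets us also assume:

$(*)$ If for some $Z\subseteq X$ no $(E,Z)$-successor of $\pi$ satisfies $\mathsf G(\cdot,\beta)$, then the same is true for some $Z$ of the form $X_{>n}$.

For $Y\subseteq X$, we claim that $\mathsf A_{Y,X}(\pi,\beta)$ implies $\mathsf G(\pi,\beta)$. Let $\beta'<\beta$ and $E\subseteq Y$. By induction, for every $n$ some $(E,X_{>n})$-successor satisfies $\mathsf G(\cdot,\beta')$. By $(*)$, for every $Z\subseteq Y$ some $(E,Z)$-successor does too. This verifies $\mathsf G_Y(\pi,\beta)$ and proves the claim.

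Let $\pi_0$ be the position with zero domain and $F=\{0\}$.

*Case 1: $\mathsf A_{Y,X}(\pi_0,\beta_0)$ holds for some $Y\subseteq X$ and some $K$.*

Fix $Z\subseteq Y$. Suppose that $\mathsf A_{Y,X}((\varphi,F),\beta)$ and $\mathsf G((\chi,H),\beta)$ hold, with $\operatorname{dom}\varphi\subseteq Y$, $\operatorname{dom}\chi=F$ and $H\subseteq Z$. We show by induction that $\chi\varphi$ is $\beta$-extendable for $(Y,Z,K^2)$.

Given $\beta'<\beta$ and $E\subseteq Y$, take $n$ from $\mathsf G_X$. Use $\mathsf A$ to obtain a successor $(\psi,F+F')$ with $F'\subseteq X_{>n}$. Then use $\mathsf G_X$ to obtain an $(F',Z)$-successor of $(\chi,H)$. The induction hypothesis applies to these two successors.

By the claim, we may start with both positions equal to $\pi_0$. So $Y\preceq_{K^2}^{\beta_0}Z$.

*Case 2: there are no such $Y$ and $K$.*

Let $(x_i)$ be the block basis of $X$. For $D\subseteq\mathbb N$, let $X(D)$ be the rational span of $(x_i)_{i\in D}$. Identify sets with binary sequences, and let $[s]$ be the cylinder of a finite sequence $s$. Fix $Y\subseteq X$ with block basis $(y_n)$, and put
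$$\mathcal P_K(\varphi,\beta)=\{D:\varphi\text{ is $\beta$-extendable for }(Y,X(D),K)\}.$$
These sets are upward closed, and they are Borel by induction on $\beta$.

We claim that if $\mathcal P_K(\varphi,\beta)$ is comeagre in $[s]$ and $\operatorname{ran}\varphi\subseteq X(s)$, then $\mathsf A_{Y,X}((\varphi,X(s)),\beta)$ holds. Given $\beta',n,E$, extend $s$ by zeros to $s'$ so that all later $x_i$ lie in $X_{>n}$. By the Baire category theorem, there are an extension $\psi$ of $\varphi$ to $\operatorname{dom}\varphi+E$ and $s''\supseteq s'$ such that $\mathcal P_K(\psi,\beta')$ is comeagre in $[s'']$. Lengthening $s''$, we get $\operatorname{ran}\psi\subseteq X(s'')$. Then $(\psi,X(s''))$ is an $(E,X_{>n})$-successor, and the claim follows by induction.

Taking $s$ empty, we see that no $\mathcal P_K(0,\beta_0)$ is comeagre. Suppose one of them is comeagre in a cylinder $[s]$, where $s$ has $r$ ones. For $|t|\ge|s|$ and any binary sequence $D$, the space $X(s^\frown0^{|t|-|s|+r}{}^\frown D)$ embeds in $X(t^\frown1^r{}^\frown D)$ by moving and rationally rescaling $r$ basis vectors. The constant $C\in\mathbb N$ of this embedding depends only on $r$ and the basis constant. Thus $\mathcal P_{CK}(0,\beta_0)$ is comeagre in every such $[t^\frown1^r]$. It is therefore comeagre, a contradiction.

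So $\bigcup_K\mathcal P_K(0,\beta_0)$ is meagre and upward closed. For any such family there are intervals $I_0<I_1<\cdots$ such that each member meets all but finitely many $I_k$ [FG, §2]. For infinite $A$, the complement of $\bigcup_{k\in A}I_k$ is then not a member. Lemma 1 gives
$$\operatorname{Emb}\big((y_n),[x_i:i\notin\textstyle\bigcup_{k\in A}I_k]\big)\le\omega\beta_0.$$
Hence $\overline X$ is $\omega\beta_0$-tight. ∎

**Proof of Theorem A.** (1) Choose $\beta_0$ with $\omega\beta_0=\omega^\gamma$, and apply Proposition 3 and Lemma 2.

(2) By Rosendal's result (1), there is a least $\gamma\ge1$ such that $\mathcal W$ has an $\omega^\gamma$-tight block subspace $\mathcal X$. If $\gamma=1$, we are done. Otherwise, for every $1\le\eta<\gamma$, part (1) shows that every block subspace of $\mathcal X$ has an $\omega^{\eta+1}$-minimal block subspace. Diagonalising over these $\eta$ gives an $\omega^\gamma$-minimal block subspace of $\mathcal X$.

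(3) We have $\alpha\ge\omega$, so $\omega^\gamma\le\alpha<\omega^{\gamma+1}$ for some $\gamma\ge1$. No block subspace is $\omega^{\gamma+1}$-minimal, so some block subspace is $\omega^\gamma$-tight. It is also $\alpha$-minimal, whence $\alpha=\omega^\gamma$. ∎

## 3. The spaces $X_\gamma$

The construction uses mixed Tsirelson norms and rapidly increasing sequences [S, AD], and Maurey–Rosenthal coding as developed in [GM, G]. The idea of reproducing the basis in every subspace comes from the minimality of Schlumprecht's space [AS]. The marks and anchors below make that reproduction work up to a prescribed ordinal.

### Parameters

Put $n_0=1$, and for $l\ge1$ put
$$R_l=n_{l-1}^{\,l},\qquad m_l=100^lR_l,\qquad k_l=m_l^{2m_l},\qquad n_l=m_lk_l,\qquad P_l=\prod_{i<l}n_i.$$
Then $P_l\le R_l$, $m_{l+1}\ge100^{l+1}n_l^2$ and $\sum_lP_l/m_l\le1/99$.

Partition $\mathbb N=\{1,2,\dots\}$ into three infinite sets $L,N,J$. Fix a map $\sigma$ from $N$ onto the finite subsets of $L$ that takes each value infinitely often.

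We use the Schreier families $\mathcal S_\zeta$ [AA]. The family $\mathcal S_0$ consists of the sets with at most one element. The family $\mathcal S_{\zeta+1}$ consists of $\emptyset$ and the unions of $F_1<\dots<F_d$ in $\mathcal S_\zeta$ with $d\le\min F_1$. For limit $\zeta$, fix $\zeta[n]\uparrow\zeta$; then $F\in\mathcal S_\zeta$ if $F\in\mathcal S_{\zeta[n]}$ for some $n\le\min F$.

These families are hereditary and spreading. As a tree under end-extension, $\mathcal S_\zeta$ has root rank $\omega^\zeta$. For $\eta\le\zeta$, all members of $\mathcal S_\eta$ with sufficiently large minimum belong to $\mathcal S_\zeta$. The last fact and the definition give:

**(S)** Let $\zeta\ge1$, and let $\mathcal F$ be a finite union of families $\mathcal S_\eta$ with $\eta\le\zeta$. For every $r$ there are $\zeta'<\zeta$ and $d$ such that each $F\in\mathcal F$ with $\min F\le r$ is a union of at most $d$ members of $\mathcal S_{\zeta'}$.

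Fix $2\le\gamma<\omega_1$. Choose a nondecreasing sequence $(\zeta_j)_{j\in J}$ of nonzero ordinals with $\sup_j(\zeta_j+1)=\gamma$. Put $\mathcal F_j=\bigcup_{h\in J,\,h\le j}\mathcal S_{\zeta_h}$.

### Trees and the norm

Consider finite rooted trees in which the children of each node are ordered, each node $v$ has an *index* $\iota(v)\in\mathbb N$, and some nodes are *marked*. A node lies *under* $u$ if it is $u$ or a descendant of $u$. A node is *live* if some marked node lies under it. It is *special* if its index is in $J$. Each special node $s$ comes with a set of *anchors*: nodes strictly under $s$ with pairwise distinct indices in $L$.

For a set $D$ of nodes with indices in $L$, define $\kappa_u(D)$ recursively. If $\iota(u)\notin N$, it is $1$ when some node of $D$ lies under $u$, and $0$ otherwise. If $\iota(u)\in N$, it is
$$\kappa_u(D)=\min\Big\{1,\ \frac1{m_{\iota(u)}}\sum_{v\text{ child of }u}\kappa_v(D)\Big\}.$$
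This is subadditive in $D$, and it vanishes if no node of $D$ lies under $u$.

A tree is **admissible** if it satisfies the following conditions.

* **(T1)** The indices of the marked nodes lie in $L$ and strictly increase in preorder (each node before its descendants, subtrees from left to right).
* **(T2)** Each node $v$ has at most $n_{\iota(v)}$ live children.
* **(T3)** Every strict ancestor of a special node $s$ has index less than $\iota(s)$.
* **(T4)** The children $u_1,\dots,u_d$ of a special node $s$, live or not, have strictly increasing indices in $N$. For each $h$, $\sigma(\iota(u_h))$ is the set of indices of the anchors of $s$ under $u_1,\dots,u_{h-1}$.
* **(T5)** For such $s$ and every $F\in\mathcal F_{\iota(s)}$, the set $D$ of anchors of $s$ with index in $F$ satisfies $\sum_h\kappa_{u_h}(D)\le2$.
* **(T6)** Every marked node under a special node $s$ lies under an anchor of $s$.

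For a tree $f$, let $\lambda(v)$ be the product of $1/m_{\iota(u)}$ over the strict ancestors $u$ of $v$. For $x\in c_{00}(L)$, put
$$f(x)=\sum_{v\text{ marked}}\lambda(v)\,|x(\iota(v))|.$$
Let $\operatorname{supp}f$ be the set of indices of the marked nodes, and let $f_v$ be the subtree rooted at $v$. Subtrees at incomparable nodes have successive supports. Passing to a subtree $f_v$ and removing marks both preserve admissibility.

Let $X_\gamma$ be the completion of $c_{00}(L)$ under
$$\|x\|=\sup\{f(x):f\text{ admissible}\}.$$
Then $\|x\|_{\ell_\infty}\le\|x\|\le\|x\|_{\ell_1}$, and $(e_p)_{p\in L}$ is a normalised $1$-unconditional basis.

To *join* trees with successive supports *under $l$* is to attach them to a new unmarked root of index $l$. If $l\notin J$, joining at most $n_l$ admissible trees with no special index below $l$ gives an admissible tree. By (T3), an admissible tree of root index at least $l$ has no special index below $l$.

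**Lemma 4 (pruning).** Let $f$ satisfy (T1)–(T3), let $x\in c_{00}(L)$, and let $r\ge1$. There is a tree $f'$ satisfying (T1)–(T3), with no special index below $r$, such that $f(x)\le P_rf'(x)$. The subtree at each special node of $f'$ is an unchanged subtree of $f$. In particular, $f'$ is admissible if $f$ is.

*Proof.* Suppose the least special index present is $j<r$. By (T3), the nodes $s$ of index $j$ are incomparable and have no special strict ancestors. Replace each $f_s$ by $f_u$, where $u$ is a live child maximising $f_u(x)$. If $s$ has no live child, use an unmarked leaf with index in $L$. This loses at most a factor $n_j$ and leaves the subtrees at the surviving special nodes unchanged. Repeat with the next special index. ∎

### Basic estimates

Let $\|x\|_q$ be the supremum of $f(x)$ over admissible trees of root index $q$. Put
$$|x|_d=\sup\Big\{\sum_{h\le d}\|E_hx\|:E_1<\dots<E_d\Big\},$$
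where $E_hx$ is the restriction of $x$ to the set $E_h$. If $q\notin\operatorname{supp}x$, then
$$\|x\|_q\le|x|_{n_q}/m_q\le\|x\|_{\ell_1}/m_q.\tag{1}$$

Call $x\ne0$ **$r$-flat** if $\operatorname{supp}x>r$ and $|x|_{n_r}\le1$. Then $\|x\|_q\le1/m_q$ for $q\le r$. Consequently:

**(N)** If $x$ is $r$-flat and $\|x\|>a\ge1/100$, there is an admissible $g$ of root index greater than $r$ with $\operatorname{supp}g\subseteq\operatorname{supp}x$ and $g(x)>a$.

**Lemma 5.** Every rational block subspace contains, for each $r$, an $r$-flat vector of norm greater than $1/4$.

*Proof.* We use James's blocking argument. Put $M=n_r$ and work in the real span of the tail after $r$. Suppose all sums of $M$ successive vectors of norm at most $1$ have norm at most $M/2$. Then sums of $M^h$ successive unit vectors have norm at most $(M/2)^h$.

Take $l\in L$ with $m_l\ge M$, and let $h=m_l$, so that $M^h\le n_l$. Pruning and joining under $l$ shows that such sums have norm at least $M^h/(m_lP_l)$. This gives $2^{m_l}\le m_l^2$, which is false.

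So there are successive $z_1,\dots,z_M$ of norm at most $1$ with $\|\sum z_t\|>M/2$, and we may take them rational. Among $M$ successive sets and these $M$ supports there are fewer than $2M$ intersecting pairs. Hence $\frac1{2M}\sum z_t$ is $r$-flat. ∎

The **$(l,h)$-cut** of an admissible tree $f$ consists of the first live nodes along its branches that have index at least $l$ or depth $h$. It has at most $n_{l-1}^h$ nodes. Those of index less than $l$ satisfy $\lambda(v)\le100^{-h}$. If $\operatorname{supp}x\ge l$, then
$$f(x)=\sum_{v\text{ in the cut}}\lambda(v)f_v(x).$$

Put $C_l=1+\sum_{i\ge l}1/m_i\le2$. Call $x$ an **$l$-vector** if
$$\operatorname{supp}x>l,\qquad|x|_{m_l}\le C_l,\qquad\|x\|_q\le4m_l/k_l\quad\text{for all }q>l.$$
By (1), an $l$-vector also satisfies $\|x\|_q\le2/m_q$ for $q<l$.

**Lemma 6.** Let $x_1<\dots<x_{k_l}$ satisfy one of the following.

(i) $x_1$ is $(l+1)$-flat, and each $x_{i+1}$ is $(\max\operatorname{supp}x_i)$-flat.

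(ii) Each $x_i$ is an $l_i$-vector, where $l+1<l_1<l_2<\cdots$.

Then $x=\frac{m_l}{k_l}\sum_ix_i$ is an $l$-vector.

*Proof.* Write $m=m_l$ and $k=k_l$, and let $q>l$. We first show that $\sum_i\|x_i\|_q\le4$.

In case (i), the vectors supported before $q$ contribute at most $q/m_q$, by (1). The next vector contributes at most $1$. The rest are $q$-flat and contribute at most $k/m_q$.

In case (ii), the terms with $l_i<q$ contribute at most $\sum_i4m_{l_i}/k_{l_i}\le1$. A term with $l_i=q$ contributes at most $2$. The rest contribute at most $2k/m_q\le1$.

Thus $\|x\|_q\le4m/k$ in both cases. In both cases we also have $|x_i|_{n_{l+1}}\le C_{l+1}$, so $|x|_{n_{l+1}}\le mC_{l+1}$.

Now take $m$ admissible trees with successive supports. Their $(l,m)$-cuts have at most $m^{m+1}\le k$ nodes in total. We bound the contributions of these nodes on $x$.

* Nodes of index greater than $l$ contribute at most $4m^{m+2}/k$.
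* Nodes of index less than $l$ contribute at most $100^{-m}|x|_{n_{l+1}}\le2m\,100^{-m}$.
* Nodes of index $l$ have at most $kn_l\le n_{l+1}$ live children in total. They contribute at most $|x|_{n_{l+1}}/m\le C_{l+1}$.

The first two bounds sum to at most $1/m$. Hence $|x|_m\le C_l$. ∎

Let $V_l(f)$ be the set of nodes of index exactly $l$ in the $(l,l)$-cut of $f$.

**Lemma 7.** If $f$ is admissible and $x$ is an $l$-vector, then
$$|V_l(f)|\le R_l,\qquad\sum_{v\in V_l(f)}f_v(x)\le2,\qquad f(x)\le\sum_{v\in V_l(f)}\lambda(v)f_v(x)+2^{-l}.$$

*Proof.* The cut has at most $R_l\le m_l$ nodes, so the sum of $f_v(x)$ over it is at most $2$. Its nodes outside $V_l(f)$ contribute at most $4R_lm_l/k_l+2\cdot100^{-l}\le2^{-l}$ to $f(x)$. ∎

## 4. The space $X_\gamma$ is $\omega^\gamma$-minimal

**Proposition 8.** Let $j\in J$, and let $\Lambda\subseteq L$ be finite. Let $(a_p)_{p\in\Lambda}$ be strictly increasing with $\{a_p:p\in\Lambda\}\in\mathcal S_{\zeta_j}$. Let
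$$w_p=\frac{m_p}{k_p}\sum_{i\le k_p}u_{p,i}\qquad(p\in\Lambda)$$
be successive vectors formed as in Lemma 6(i), where each $u_{p,i}$ is $a_p$-flat and has norm greater than $1/4$. Then, for $c=\sum_{p\in\Lambda}c_pe_p$ and $y=\sum_{p\in\Lambda}c_pw_p$,
$$\tfrac18\|c\|\le\|y\|\le6P_j\|c\|.$$

*Proof of the lower estimate.* Choose an admissible $f$ with $\operatorname{supp}f\subseteq\Lambda$ and $f(c)\ge0.9\|c\|$.

First unmark every marked node that has an ancestor of larger index. This loses at most $\sum_p\|c\|/m_p$.

Next consider the marked nodes in turn. If one of index $p$ is still marked and has more than $n_p-k_p$ live children, remove all marks under the $k_p$ live children that contribute least. This loses at most $\|c\|/(m_p-1)$. After all these steps, $f(c)\ge\|c\|/2$.

By (N), choose admissible trees $g_{p,i}$ of root index greater than $p$, supported in $\operatorname{supp}u_{p,i}$, with $g_{p,i}(u_{p,i})>1/4$. Unmark each remaining marked node of $f$. If its index is $p$, attach $g_{p,1},\dots,g_{p,k_p}$ as its leftmost subtrees. Call the result $f'$.

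Condition (T1) holds because the $w_p$ are successive. The two preliminary steps ensure (T3) and (T2). Keep all anchors. Then (T4) and (T5) are unaffected, since only nodes with index in $L$ received children. Each new mark lies under an old mark, which gives (T6). So $f'$ is admissible, and $f'(y)\ge f(c)/4\ge\|c\|/8$.

*Proof of the upper estimate.* Call a tree *weak* if it has support in $\Lambda$, has no special index below $j$, and satisfies (T1)–(T5) together with:

**(T6′)** If a marked node $v$ lies under a special node $s$, then either $v$ lies under an anchor of $s$, or an anchor of $s$ of index at least $a_{\iota(v)}$ lies strictly under $v$.

Let $\nu$ be the supremum of $f(c)$ over weak trees. It is at most $\|c\|_{\ell_1}$, so it is finite.

*Step 1: $\|y\|\le P_j(2\nu+2\|c\|)$.*

Let $f$ be admissible with no special index below $j$, and let $p\in\Lambda$. Call $v\in V_p(f)$ *inert* if both alternatives in (T6′) fail for $v$ and some special ancestor $s$.

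In that case, (T6) shows that each marked node under $v$ lies under an anchor of $s$ strictly under $v$. These anchors have distinct indices less than $a_p$. Hence
$$f_v(w_p)\le\frac1{m_p}\sum_{q<a_p}\|w_p\|_q\le\frac{2p+1}{m_p}.$$
Here we used $\|w_p\|\le2$ for $q\le p$, and $\|w_p\|_q\le m_p/m_q$ for $p<q<a_p$. So the inert nodes contribute at most $R_p(2p+1)/m_p\le2^{-p}$ to $f(w_p)$.

Among the non-inert $v\in V_p(f)$ with $f_v(w_p)>0$, choose $v_p$ with $\lambda(v_p)$ largest. If there is none, read $\lambda(v_p)$ as $0$. Lemma 7 gives
$$f(w_p)\le2\lambda(v_p)+2^{1-p}.$$

Erase the marks of $f$ and mark the nodes $v_p$ instead. We check that the result is weak. The $v_p$ were live, so no new node becomes live and (T2) holds. Conditions (T3)–(T5) do not involve marks, and (T6′) holds by the choice of $v_p$.

For (T1), let $p<p'$. The strict ancestors of $v_p$ have index less than $p$, so $v_{p'}$ is not among them. If the two nodes are incomparable, then $v_p$ is on the left, because their original subtrees meet $\operatorname{supp}w_p$ and $\operatorname{supp}w_{p'}$ respectively. So $v_p$ precedes $v_{p'}$ in all cases.

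Thus $\sum_p\lambda(v_p)|c_p|\le\nu$, and $f(y)\le2\nu+2\|c\|$. Lemma 4 completes Step 1.

*Step 2: $\nu\le2\|c\|$.*

Let $f$ be weak. For special $s$, let $M_s$ be the set of marked nodes under $s$ that lie under no anchor of $s$. Unmarking all the sets $M_s$ leaves an admissible tree.

Suppose $M_s\ne\emptyset$. For each $v\in M_s$, choose an anchor of $s$ strictly under $v$ of index at least $a_{\iota(v)}$. Let $D$ be the set of chosen anchors. Their indices form a spread of a subset of $\{a_p:p\in\Lambda\}$, hence a member of $\mathcal S_{\zeta_j}\subseteq\mathcal F_{\iota(s)}$.

Let $H_s$ be the maximum of $f_u(c)$ over the nodes $u$ strictly under $s$, attained at $u_s$. For every such $u$,
$$\sum_{v\in M_s\text{ under }u}\frac{\lambda(v)}{\lambda(u)}|c_{\iota(v)}|\le\kappa_u(D)H_s.$$
This follows by induction from the leaves. The left side is always at most $H_s$, and it vanishes if no node of $D$ lies under $u$. If $\iota(u)\in N$, then $u$ is unmarked, so the left side is $1/m_{\iota(u)}$ times the sum of the corresponding quantities for its children.

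By (T5), $M_s$ therefore contributes at most $2\lambda(s)H_s/m_{\iota(s)}$ to $f(c)$.

Fix $h\in J$. The nodes $s$ of index $h$ with $M_s\ne\emptyset$ are incomparable. Replace each of their subtrees by $f_{u_s}$, and then apply Lemma 4 with $r=h$. By (T3), every surviving special node still carries its original subtree, so the resulting tree is weak. Hence $\sum_s\lambda(s)H_s\le P_h\nu$, where the sum is over these $s$. Summing over $h$ gives
$$f(c)\le\|c\|+\sum_h\frac{2P_h}{m_h}\,\nu\le\|c\|+\frac\nu2.$$
This proves Step 2 and the proposition. ∎

Let $Z$ be any rational block subspace, and let $j\in J$. By Lemma 5, we can choose vectors $w_p\in Z$ as above recursively along the tree $\mathcal S_{\zeta_j}$, with $\Lambda$ running through initial segments of $L$. So the root of $T((e_p),Z,8P_j)$ has rank at least $\omega^{\zeta_j}$.

The constant $8P_j$ does not depend on $Z$. By Lemmas 1 and 2, $X_\gamma$ is $\omega^{\zeta_j+1}$-minimal for every $j$. Hence **$X_\gamma$ is $\omega^\gamma$-minimal**.

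## 5. The upper bound

**Proposition 9.** Every rational block subspace of $X_\gamma$ contains rational block subspaces $Y,Z$ such that $Y\preceq_K^{\omega^\gamma}Z$ fails for every $K$.

Using Lemma 5, choose nonzero vectors $y_1<z_1<y_2<z_2<\cdots$ in the given subspace. We require that $\|y_i\|>1/4$, that $y_1$ be $1$-flat, and that $y_{i+1}$ be $(\max\operatorname{supp}z_i)$-flat. Let $Y$ and $Z$ be the rational spans of $(y_i)$ and $(z_i)$, and put $B=\bigcup_i\operatorname{supp}z_i\subseteq L$. By (1),
$$\|y_i\|_q\le q/m_q\qquad(q\in B).\tag{2}$$

Fix $K$ and put $\delta=1/(10K)$. Extendability now refers to $(Y,Z,K)$.

A property of maps, preserved under extension, can be **forced at cost $\theta$** if, for every $\beta$, each $(\beta+\theta)$-extendable map has a $\beta$-extendable extension with that property. Forcing $k$ properties in turn, each at cost at most $\theta$, costs at most $\theta k$. This remains true when each property is chosen after the previous outcomes are known.

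For $l\notin L$, call an $l$-vector $x$ *small* if
$$\|x\|_q\le\frac{2qP_q}{P_lm_q}\qquad(q\in B,\ q>l).$$
A small vector satisfies
$$\sum_{q\in B}\|x\|_q\le\sum_q\frac{2qP_q}{m_q}\le1.\tag{3}$$
In Lemma 6, suppose $l\notin L$ and the $x_i$ are half-differences of the $y$'s in case (i), or small in case (ii). Then $x$ is small. Indeed, for $q\in B$ with $q>l$, we have $\|x_i\|_q\le2qP_q/(P_{l+1}m_q)$, by (2) or by the estimates for small $l_i$-vectors. Multiply this by $m_l\le P_{l+1}/P_l$.

For $l\in N$, an **$l$-pair beyond $r$** for a map $\varphi$ is a pair $(x,g)$ such that:

* $x\in\operatorname{dom}\varphi$ is a small $l$-vector;
* $g$ is admissible, has root index at least $l$, and has support in $B$;
* $\operatorname{supp}x$ and $\operatorname{supp}g$ lie after $r$;
* $g(\varphi x)\ge\delta$.

Call $l$ *large* if $2K\cdot100^{-l}<1/(90K)$.

**Lemma 10.** For large $l\in N$ and any $r$, an $l$-pair beyond $r$ can be forced at cost $n_l$.

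*Proof.* Assume $r>l$. Given $r'$ and $\varepsilon>0$, cover the $K$-ball of $[e_p:p\le r']$ by finitely many sets of diameter less than $\varepsilon$, say $d$ of them. At cost $1$, extend the map to $d+1$ of the $r'$-flat vectors $y_i$. By the pigeonhole principle, some half-difference $z=(y_i-y_{i'})/2$ satisfies $\|[1,r']\varphi z\|<\varepsilon$. The vector $z$ is $r'$-flat and has norm greater than $1/8$.

Do this $n_l=m_lk_l$ times. Each time, take $r'$ beyond $r$ and beyond the supports of all previous vectors $z$ and their images. Divide the resulting vectors into $m=m_l$ consecutive groups of length $k_l$. Lemma 6(i) turns the groups into small $l$-vectors $x_1,\dots,x_m$. Joining under $l$ the $n_l$ trees supplied by (N) gives $\|\sum_tx_t\|>m/8$.

Let $x'_t$ be $\varphi x_t$ with its coordinates up to the first $r'$ of group $t$ deleted. The $x'_t$ are successive, supported in $B$ after $r$, and of norm at most $2K$. If $\varepsilon$ is small enough, some admissible $f$ satisfies
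$$\sum_tf(x'_t)=f\Big(\sum_tx'_t\Big)>\frac m{9K}.$$

At most $R_l=100^{-l}m$ of the $x'_t$ meet the supports of two subtrees of the $(l,l)$-cut of $f$. Since $l$ is large, some other $x'_t$ satisfies
$$\delta<f(x'_t)=\lambda(v)f_v(x'_t)$$
for a single cut node $v$. As $2K\cdot100^{-l}<\delta$, this node has index at least $l$. Take $x=x_t$, and let $g$ be $f_v$ with the marks outside $\operatorname{supp}x'_t$ removed. ∎

**Joining pairs.** Let $l\notin L$. Suppose $(x_i,g_i)$, $i\le k_l$, are $l_i$-pairs with $l+1<l_1<l_2<\cdots$. Suppose they are *successive*, meaning that each is beyond the supports of the previous ones. Let $g$ be the join of the $g_i$ under $l$.

Each $g_i$ acts as a seminorm. So the average over all signs of $g_i(\sum_h\pm\varphi x_h)$ is at least $g_i(\varphi x_i)\ge\delta$. Hence, for some choice of signs,
$$x=\frac{m_l}{k_l}\sum_i\pm x_i\quad\text{satisfies}\quad g(\varphi x)\ge\delta.\tag{4}$$
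By Lemma 6(ii), $x$ is a small $l$-vector. If $l\in N$, then $(x,g)$ is an $l$-pair of root index exactly $l$.

For $F\subseteq\mathbb N$, write $\kappa(g,F)$ for $\kappa_u(D)$, where $u$ is the root of $g$ and $D$ is the set of marked nodes with index in $F$.

**Lemma 11.** Let $\zeta<\omega_1$ and $r\in\mathbb N$.

(a) For large $l\in N$, one can force at cost less than $\omega^{\zeta+1}$ an $l$-pair $(x,g)$ beyond $r$, of root index exactly $l$, with $\kappa(g,F)\le2/m_l$ for all $F\in\mathcal S_\zeta$.

(b) Suppose $\zeta\ge1$, $l\notin L$, and $\mathcal F$ is a finite union of families $\mathcal S_\eta$ with $\eta\le\zeta$. At cost $\omega^\zeta k_l$, one can force successive $l_i$-pairs $(x_i,g_i)$, $i\le k_l$, beyond $r$, with $l+1<l_1<l_2<\cdots$, such that $g_i$ has root index $l_i$ and
$$\sigma(l_i)=\bigcup_{h<i}\operatorname{supp}g_h,\qquad\sum_i\kappa(g_i,F)\le2\quad(F\in\mathcal F).$$

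*Proof.* For (a) with $\zeta=0$, fix $l+1<l_1<\dots<l_{k_l}$ in $N$ in advance. Apply Lemma 10 for each $l_i$ in turn, and join the pairs. The cost is finite. A singleton meets at most one $\operatorname{supp}g_i$, which gives the bound on $\kappa$.

Now let $\zeta\ge1$ and assume (a) for all smaller ordinals. To prove (b), suppose the first $i-1$ pairs have been obtained. Let $r_i\ge r$ bound their supports, and take $\zeta'<\zeta$ and $d$ from (S) for $\mathcal F$ and $r_i$.

Choose a large $l_i\in N$, greater than $l+1$ and all earlier $l_h$, with the required value of $\sigma$ and with $2d/m_{l_i}\le2^{-i}$. Apply (a) for $\zeta'$, $l_i$ and $r_i$, at cost at most $\omega^\zeta$. By subadditivity, $\kappa(g_i,F)\le2^{-i}$ whenever $F\in\mathcal F$ and $\min F\le r_i$.

Given $F\in\mathcal F$, the first $g_i$ whose support meets $F$ contributes at most $1$. The earlier ones contribute $0$, and each later $g_i$ contributes at most $2^{-i}$. This proves (b). Joining the pairs from (b), with $\mathcal F=\mathcal S_\zeta$, proves (a). ∎

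**Proof of Proposition 9.** Suppose $Y\preceq_K^{\omega^\gamma}Z$, and let $j\in J$. Since $\omega^{\zeta_j}k_j<\omega^\gamma$, there is a $K$-map $\varphi$ with pairs as in Lemma 11(b), for $\zeta=\zeta_j$, $l=j$ and $\mathcal F=\mathcal F_j$.

Join these pairs under $j$ to obtain $x$ and $g$ as in (4). Declare all marked nodes of $g$ to be the anchors of its root. Lemma 11(b) gives (T4) and (T5) at the root, and the other conditions are immediate. So $g$ is admissible, and
$$\delta\le g(\varphi x)\le K\|x\|.\tag{5}$$

We claim that $\|x\|_j\le5/m_j$. Let $f$ be admissible with root index $j$. Let the children $u_1,\dots,u_d$ of its root have indices $q_1<\dots<q_d$. Let $h_0$ be the largest $h$ with $q_h\in\{l_1,\dots,l_{k_j}\}$, or $0$ if there is none. We split $\sum_hf_{u_h}(x)$ into four parts.

* **Terms with $h<h_0$.** By (T4), the anchors of the root under these children have indices in $\sigma(q_{h_0})\subseteq B$, and these indices are distinct. By (T6) and (3), these terms total at most $\sum_{q\in B}\|x\|_q\le1$.
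* **The term $h=h_0$.** It is at most $\|x\|\le2$.
* **Terms with $h>h_0$ and $q_h<j$.** They total at most $\sum_q2/m_q\le1$.
* **Terms with $h>h_0$ and $q_h>j$.** Here $q_h$ differs from every $l_i$, so $\|x_i\|_{q_h}\le2/m_{j+1}$ for all $i$. Thus $\|x\|_{q_h}\le2m_j/m_{j+1}$. At most $n_j$ children are live, so these terms total at most $1$.

This proves the claim. Lemma 7 now gives
$$\|x\|\le5R_j/m_j+2^{-j}=5\cdot100^{-j}+2^{-j}.$$
For $j$ large enough, this contradicts (5). ∎

**Proof of Theorem B.** Section 4 shows that $X_\gamma$ is $\omega^\gamma$-minimal. By Proposition 9, Lemma 1 and a small perturbation, every block subspace contains a block sequence $(y_n)$ and a block subspace $\mathcal Z$ with
$$\operatorname{Emb}((y_n),\mathcal Z)\le\omega\cdot\omega^\gamma=\omega^{1+\gamma}.$$
So no block subspace is $\omega^{1+\gamma+1}$-minimal. By Theorem A(1), every block subspace has an $\omega^{1+\gamma}$-tight block subspace.

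In particular, $X_\gamma$ has no minimal subspace, so it contains neither $c_0$ nor $\ell_1$. By James's theorem, a space with an unconditional basis that contains neither of these is reflexive. ∎

## References

[AA] D. Alspach and S. Argyros, *Complexity of weakly null sequences*, Dissertationes Math. 321 (1992).

[AD] S. Argyros and I. Deliyanni, *Examples of asymptotic $\ell_1$ Banach spaces*, Trans. Amer. Math. Soc. 349 (1997).

[AS] G. Androulakis and Th. Schlumprecht, *The Banach space $S$ is complementably minimal and subsequentially prime*, Studia Math. 156 (2003).

[B] J. Bourgain, *On separable Banach spaces, universal for all separable reflexive spaces*, Proc. Amer. Math. Soc. 79 (1980).

[CF] A. Cáceres-Rigo and V. Ferenczi, *Tight-minimal dichotomies in Banach spaces*, arXiv:2312.00721.

[CRF] W. Cuellar Carrera, N. de Rancourt and V. Ferenczi, *Local Banach-space dichotomies and ergodic spaces*, J. Eur. Math. Soc. 25 (2023).

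[FG] V. Ferenczi and G. Godefroy, *Tightness of Banach spaces and Baire category*, arXiv:1111.6444.

[FR1] V. Ferenczi and C. Rosendal, *Banach spaces without minimal subspaces*, J. Funct. Anal. 257 (2009).

[FR2] V. Ferenczi and C. Rosendal, *Banach spaces without minimal subspaces – examples*, Ann. Inst. Fourier 62 (2012).

[FS] V. Ferenczi and Th. Schlumprecht, *Subsequential minimality in Gowers and Maurey spaces*, arXiv:1112.2411.

[G] W. T. Gowers, *A solution to Banach's hyperplane problem*, Bull. London Math. Soc. 26 (1994).

[GM] W. T. Gowers and B. Maurey, *The unconditional basic sequence problem*, J. Amer. Math. Soc. 6 (1993).

[P] A. M. Pelczar, *Subsymmetric sequences and minimal spaces*, Proc. Amer. Math. Soc. 131 (2003).

[R] C. Rosendal, *$\alpha$-minimal Banach spaces*, arXiv:1104.3543.

[S] Th. Schlumprecht, *An arbitrarily distortable Banach space*, Israel J. Math. 76 (1991).
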